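\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}_{g,n}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\ol}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[Rigidity of strata and orbit closures]
{The rigidity of the moduli spaces of differentials and of their orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every component of dimension at least two of a moduli space of multi-scale differentials is infinitesimally rigid, as a pair with its boundary. In the same dimensions the open strata of $k$-differentials with level structure are rigid as abstract varieties. So are the projectivized $\mathrm{GL}_2^+(\bR)$-orbit closures with level structure whose Jacobians have no fixed part.

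The tools are a vanishing theorem, which makes a family of curves follow every deformation of its base, and the negativity of the normal sheaf of a stratum in the moduli space of curves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Several intrinsic invariants of the strata of differentials are by now accessible. Among them are the Chern classes and the Euler characteristic (\cite{CMZ}, \cite{CGMSS}) and, in many cases, the Kodaira dimension (\cite{CCM}). This paper asks whether the complex structure of these spaces can be deformed.

For the classical relatives of strata it cannot. Compact irreducible locally symmetric varieties of dimension at least two are rigid by Calabi and Vesentini \cite{CV}, and $\Mb$ is rigid by Hacking \cite{Hac}. Period coordinates give a stratum a local model, as for a locally symmetric variety, and this is the origin of the Euler sequence in \cite{CMZ}. An abstract deformation, however, comes with no period coordinates, no differentials and no family of curves. Our strategy is to recover these three structures in reverse order.

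Let $\mu=(m_1,\dots,m_n)$ be a type of holomorphic or meromorphic abelian differentials. Let $\ol B$ be a connected component of the space $\bP\Xi\Mb(\mu)$ of multi-scale differentials of \cite{LMS}, with boundary $D$.

\begin{theorem}\label{thm:inf}
If $\dim\ol B\ge2$, then
\[
H^0\bigl(\ol B,T_{\ol B}(-\log D)\bigr)=H^1\bigl(\ol B,T_{\ol B}(-\log D)\bigr)=0 .
\]
\end{theorem}

For open varieties we use a notion that does not single out a compactification. A \emph{deformation} of a smooth variety $V$ is a smooth projective morphism $\ol\cV\to T$ to a smooth pointed variety $(T,0)$, together with a relative simple normal crossing divisor $\cD$, such that the fiber $V_0$ of $\cV=\ol\cV\smallsetminus\cD$ is isomorphic to $V$. We call $V$ \emph{rigid} if in every deformation $V_t\cong V$ for all $t$ in an analytic neighborhood of $0$.

For $k\ge0$ and $\sum m_i=k(2g-2)$, with $\mu\neq0$ if $k=0$, the projectivized stratum of $k$-differentials is
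\[
\cP^k(\mu)=\Bigl\{(X,z_1,\dots,z_n)\in\M:\ \cO_X\bigl(\textstyle\sum m_iz_i\bigr)\cong K_X^{\otimes k}\Bigr\}.
\]
A \emph{level cover} of a smooth stack over $\M$ is a connected finite \'etale cover on which the curves carry a level-$\ell$ structure for some $\ell\ge3$. Every connected finite \'etale cover is dominated by a level cover.

\begin{theorem}\label{thm:strata}
Every level cover of dimension at least two of a component of $\cP^k(\mu)$ is rigid.
\end{theorem}

Closures of $\mathrm{GL}_2^+(\bR)$-orbits in strata of holomorphic abelian differentials are linear in period coordinates (\cite{EMM}) and algebraic (\cite{Fil}). They are not classified, and our proof uses no description of them beyond their general properties.

\begin{theorem}\label{thm:orbit}
Let $M$ be an orbit closure with $\dim\bP M\ge2$, and let $V$ be a level cover of the normalization of $\bP M$. Suppose that $\pi_1(V)$ fixes no non-zero vector of $H^1(X,\mathbb Q)$. Then $V$ is rigid.
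\end{theorem}

The hypothesis holds for all $V$ if $M$ has no zero Lyapunov exponent. We have not been able to remove it, so the rigidity of orbit closures with a fixed part remains open. The bound on the dimension is sharp, see Section~\ref{sec:ex}.

The closest earlier results on subvarieties of moduli space are those of McMullen \cite{McM} on Teichm\"uller curves and of Serv\'an \cite{Ser} on covering constructions. They concern deformations that come with a map to moduli space. Here no such map is given.

\medskip
\paragraph{\bf The vanishing theorem.}
The map is produced by the following statement, in which $\Delta$ is the boundary of $\Mb$.

\begin{theorem}\label{thm:van}
Let $\ol V$ be a connected smooth proper Deligne--Mumford stack. Let $f\colon\ol V\to\Mb$ be generically finite onto its image, and suppose that the image meets $\M$. Then
\[
H^i\bigl(\ol V,f^*T_{\Mb}(-\log\Delta)\bigr)=0\qquad\text{for}\quad i<\dim\ol V .
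\]
\end{theorem}

For $f=\mathrm{id}$ this is Hacking's theorem, and the proof is his argument carried out on a different base. Together with the classical stability principle for maps (\cite{Hor}), it turns abstract deformations into deformations inside $\M$.

\medskip
\paragraph{\bf The normal sheaf.}
It remains to show that strata and orbit closures do not move inside $\M$. For strata we embed the logarithmic normal sheaf in the dual of the Hodge bundle, and we prove that no component of a stratum has a fixed part. For orbit closures we also have to preserve the linear equations. Their failure is measured by a section of a flat bundle twisted by $\cO(1)$, and the $\mathrm{SL}_2(\bR)$-action rules out such sections.

\medskip
\paragraph{\bf Organization and strategy of proof.}
Section~\ref{sec:def} proves Theorem~\ref{thm:van} and derives a criterion for rigidity. Section~\ref{sec:con} treats the conormal bundle of open strata and proves Theorem~\ref{thm:strata}. In Section~\ref{sec:ms} a computation at the boundary gives Theorem~\ref{thm:inf}. Theorem~\ref{thm:orbit} is proved in Section~\ref{sec:orb}, and Section~\ref{sec:ex} contains examples.

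\section{Deformations via logarithmic vector fields}\label{sec:def}

We work over $\bC$. For a family of stable pointed curves $\pi\colon\cX\to\ol V$ with moduli map $f$, we write $Z=\sum Z_i$ for the marked sections, $K_\pi$ for the relative dualizing sheaf and $E=\pi_*K_\pi$ for the Hodge bundle. Recall that
\begin{equation}\label{eq:KS}
f^*\Omega^1_{\Mb}(\log\Delta)=\pi_*K_\pi^{2}(Z),\qquad
f^*T_{\Mb}(-\log\Delta)=R^1\pi_*\bigl(K_\pi(Z)^{-1}\bigr).
\end{equation}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
By Chow's lemma and resolution of singularities there is a generically finite surjection $p\colon V'\to\ol V$ from a smooth projective variety on which the preimage of $\Delta$ has simple normal crossings. The trace map splits $\cO_{\ol V}\to Rp_*\cO_{V'}$, so $p^*$ is injective on the cohomology of vector bundles. We may therefore assume $\ol V=V'$. Put $d=\dim\ol V$.

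At a node, $\cX$ has a local equation $xy=\text{monomial}$. Thus $\cX$ has toric, hence rational, singularities. The line bundle $A=K_\pi(Z)$ is pulled back from the universal curve $\ol{\mathcal M}_{g,n+1}$. There it is nef, and it is big on every subvariety not contained in the boundary (\cite[Theorem~0.4 and Section~4]{Keel}). Hence $A$ is nef and big on $\cX$. The Kawamata--Viehweg theorem, applied on a resolution, gives
\[
H^j(\cX,A^{-1})=0\qquad\text{for}\quad j\le d .
\]
Since $\pi_*A^{-1}=0$, the Leray spectral sequence gives $H^i(\ol V,R^1\pi_*A^{-1})=H^{i+1}(\cX,A^{-1})$. We conclude by \eqref{eq:KS}.
\end{proof}

\subsection{A criterion for rigidity}

In this subsection $Y\subset\M$ is an irreducible closed substack of dimension at least two with smooth normalization $\widetilde Y$. We fix a level cover $V\to\widetilde Y$ and a deformation $(\ol\cV,\cD)\to T$ of $V$.

\begin{prop}\label{prop:stab}
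After replacing $T$ by an \'etale neighborhood of $0$, there is a morphism $F\colon\ol\cV\to\Mb$ that extends the given map on $V_0$ and satisfies $F^{-1}(\Delta)=\cD$ as sets.
\end{prop}

\begin{proof}
Because of the level structure, the family of curves over $V_0$ has stable reduction at the generic points of $D_0=\ol V_0\smallsetminus V_0$. A stable curve that is smooth outside a normal crossing divisor, and extends over the generic points of that divisor, extends everywhere (\cite{dJO}). We obtain $f\colon\ol V_0\to\Mb$. Since $V_0\to\M$ is proper, $f^{-1}(\Delta)=D_0$. Passing to an \'etale neighborhood, we may assume that the components $\cD_i$ of $\cD$ restrict bijectively to those of $D_0$. Then $f^*\Delta=\sum a_i\cD_i|_{\ol V_0}$ with all $a_i>0$.

We view $f$ as a logarithmic morphism to the log smooth stack $(\Mb,\Delta)$. Let $\mathfrak m$ be the maximal ideal of $0\in T$, and suppose that $f$ has been extended to a logarithmic morphism modulo $\mathfrak m^r$. Its local extensions modulo $\mathfrak m^{r+1}$ form a torsor under
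\[
f^*T_{\Mb}(-\log\Delta)\otimes\mathfrak m^r/\mathfrak m^{r+1}
\]
by \cite[Section~3]{Kato}. Theorem~\ref{thm:van} shows that this torsor is trivial. Thus $f$ extends to all orders. As the extension is logarithmic, it pulls the ideal of $\Delta$ back to the ideal of $\sum a_i\cD_i$.

Grothendieck's existence theorem now gives a stable curve with this property over $\ol\cV\times_T\operatorname{Spec}\widehat\cO_{T,0}$. These data are of finite presentation. By Artin approximation \cite{Art} they exist over an \'etale neighborhood of $0$, with the same central fiber.
\end{proof}

From now on $T$ is a small ball around $0$. By Ehresmann's theorem $\cV$ is diffeomorphic over $T$ to $V_0\times T$.

\begin{prop}\label{prop:crit}
If $F(\cV)\subset Y$, then $V_t\cong V$ for all $t\in T$.
\end{prop}

\begin{proof}
The connected manifold $\cV$ surjects onto $Y$, so $F$ lifts to $\widetilde Y$. Since $\cV$ retracts onto $V_0$, it lifts further to a holomorphic map $G\colon\cV\to V$ with $G_0=\mathrm{id}$. The map $\cV\to V\times T$ is proper, because $F^{-1}(\Delta)=\cD$. Hence $G_t\colon V_t\to V$ is properly homotopic to an orientation preserving diffeomorphism. In particular it has degree one and is injective on homology.

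A compact analytic subset of positive dimension has a non-zero homology class in the K\"ahler manifold $V_t$, so it cannot lie in a fiber of $G_t$. Thus $G_t$ is finite of degree one, and therefore biholomorphic. It is algebraic, being a lift of the algebraic map $F_t$ along a finite morphism.
\end{proof}

\section{The conormal bundle of strata}\label{sec:con}

Let $B$ be a component of $\cP^k(\mu)$, and let $\omega$ be the $k$-differential at a point of $B$, defined up to scale. The stack $B$ is smooth. Its codimension in $\M$ is $g-1$ if $k\ge1$ and $\omega$ is the $k$-th power of a holomorphic one-form, and it is $g$ otherwise. For $k\ge1$ see \cite{kdiff} and \cite{Sch}. For $k=0$ this is the dimension count for Hurwitz spaces.

\subsection{Generators of the conormal bundle}

For $\alpha\in H^0(X,K_X)$ we put $\nabla\alpha=\alpha\cdot d\log(\alpha^k/\omega)$. If locally $\alpha=a\,dz$ and $\omega=h\,dz^k$, then
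\begin{equation}\label{eq:nabla}
\nabla\alpha=\bigl(ka'-a\,h'/h\bigr)\,dz^2 .
\end{equation}
So $\nabla$ is a linear map from $H^0(K_X)$ to the cotangent space $H^0(K_X^2(Z))$ of $\M$, and it is independent of the scale of $\omega$. The next lemma is known (compare \cite{Pol}, \cite{Mon}, \cite{Sch}). We include the short proof.

\begin{lemma}\label{le:conormal}
The conormal space of $B$ in $\M$ is the image of $\nabla$.
\end{lemma}

\begin{proof}
Represent a tangent vector to $B$ by a cocycle $(v_{ij})$ of vector fields vanishing on $Z$. The differential deforms with the same divisor. Hence the Lie derivatives give a cocycle $(L_{v_{ij}}\omega/\omega)$ that is trivial in $H^1(\cO_X)$. For $v=u\,\partial_z$ we have $L_v\omega/\omega=uh'/h+ku'$, and so
\[
\alpha\cdot\frac{L_v\omega}{\omega}=k\,d(\iota_v\alpha)-\iota_v\nabla\alpha .
\]
The cocycle $(d(\iota_{v_{ij}}\alpha))$ is trivial in $H^1(K_X)$. Thus the same holds for $(\iota_{v_{ij}}\nabla\alpha)$, which says that $\nabla\alpha$ is conormal.

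A non-zero $\alpha$ lies in $\ker\nabla$ if and only if $\alpha^k/\omega$ is constant. So the rank of $\nabla$ equals the codimension of $B$ in both cases.
\end{proof}

\subsection{Strata have no fixed part}

The Higgs field $\theta\colon E\to E^\vee\otimes\Omega^1_B$ sends $\alpha$ to the functional $\beta\mapsto(\alpha\beta)|_{T_B}$.

\begin{lemma}\label{le:higgs}
The Higgs field is injective at every point of $B$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\ne0$ and $\theta(\alpha)=0$, so in particular $g\ge1$. By Lemma~\ref{le:conormal} the image of $\nabla$ contains the $g$-dimensional space $\alpha\cdot H^0(K_X)$. Hence $\nabla$ is injective, and $\nabla\beta$ is holomorphic for every $\beta$.

If $m_i\ne0$, then \eqref{eq:nabla} shows that every $\beta$ vanishes at $z_i$. This is impossible, since $K_X$ has no base points. So $\mu=0$. Then $k\ge1$ and $g=1$, and $\omega$ is a multiple of $\alpha^k$. This gives $\nabla\alpha=0$, a contradiction.
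\end{proof}

\begin{cor}\label{cor:fixed}
If $V\to B$ is a connected finite \'etale cover, then $\pi_1(V)$ fixes no non-zero vector of $H^1(X,\mathbb Q)$.
\end{cor}

\begin{proof}
By the theorem of the fixed part (\cite{Del}) the invariants form a constant Hodge substructure. Its $(1,0)$-part is killed by $\theta$, so it is zero.
\end{proof}

\subsection{Recovering the differential}

We return to the setting of Proposition~\ref{prop:stab}.

\begin{prop}\label{prop:diff}
Suppose that $Y\subset\cP^k(\mu)$ and that $\pi_1(V)$ fixes no non-zero vector of $H^1(X,\mathbb Q)$. Then $F(\cV)\subset\cP^k(\mu)$.
\end{prop}

\begin{proof}
The line bundles $K_X^k(-\sum m_iz_i)$ define a section $\nu$ of the relative Jacobian $J=E^\vee/R^1\pi_*\mathbb Z$ over $\cV$. It vanishes on $V_0$. Since $\cV$ retracts onto $V_0$, the section $\nu$ lifts to a holomorphic section of $E^\vee$.

Fix $t$. Dividing the lift by a positive integer $r$ gives a holomorphic section $\nu_r$ of $J$ over $V_t$ with $r\nu_r=\nu$. It is algebraic, being a section of the finite \'etale cover $[r]^{-1}(\nu)\to V_t$. Thus $\nu|_{V_t}$ is divisible by every $r$ in the Mordell--Weil group of $J$ over $\bC(V_t)$.

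The monodromy over $V_t$ is the same as over $V$, so this abelian variety has no constant part. By the Lang--N\'eron theorem \cite{LN} its Mordell--Weil group is finitely generated. Hence $\nu|_{V_t}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
Take $Y=B$. By Corollary~\ref{cor:fixed} and Proposition~\ref{prop:diff}, the connected set $F(\cV)$ lies in $\cP^k(\mu)$, hence in $B$. Now apply Proposition~\ref{prop:crit}.
\end{proof}

\section{The normal sheaf of the space of multi-scale differentials}\label{sec:ms}

In this section $k=1$, and $f\colon\ol B\to\Mb$ is the forgetful map.

\subsection{Coordinates near the boundary}

We use the following facts from \cite{LMS}, see also \cite[Sections~3 and~6]{CMZ}. The stack $\ol B$ is smooth and proper, and $D=f^{-1}(\Delta)$ has normal crossings. Let $b$ be a general point of a component of $D$, with local equation $t=0$. Let $\omega$ be a local generator of $\cO(-1)$.
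\begin{itemize}
\item[(i)] The dual graph at $b$ has either one level and a single horizontal edge, or two levels and only vertical edges.
\item[(ii)] Along the component $X_v$ we have $\omega=\eta_v$ on top level and $\omega=t^{\ell}\eta_v$ on bottom level. Here $\eta_v$ restricts to a non-zero differential whose divisor is supported at the special points and has constant orders along $D$.
\item[(iii)] A vertical node with enhancement $\kappa$ has a smoothing parameter of the form $(\text{unit})\cdot t^{\ell/\kappa}$. The orders of the differentials on its two branches are $\kappa-1$ and $-\kappa-1$. At a horizontal node there are simple poles with opposite residues.
\item[(iv)] Consider the map that records, for each level, the tuple of pointed curves with differentials $(X_v,\eta_v)$ up to a common scalar. This map is an immersion on $D$ at $b$.
\end{itemize}

\begin{prop}\label{prop:imm}
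The logarithmic differential
\[
df\colon T_{\ol B}(-\log D)\longrightarrow f^*T_{\Mb}(-\log\Delta)
\]
is injective on fibers outside a closed subset of codimension two.
\end{prop}

\begin{proof}
On $B$ the map $f$ is an immersion, so it suffices to consider a point $b$ as above. Let $u$ lie in the kernel of $df$ at $b$. Let $w\in T_bD$ be its image in the ordinary tangent space, and put $\lambda=\langle u,dt/t\rangle$. We have to show that $w=0$ and $\lambda=0$.

Over a chart of $\Mb$, choose at each node coordinates with $xy=q_e$. By assumption $\langle u,dq_e/q_e\rangle=0$, and the pointed curves $X_v$, with these coordinates, are constant to first order along $w$. By (ii), the derivative of $\eta_v$ along $w$ is therefore $\rho_v\eta_v$ for some $\rho_v\in\bC$.

Consider a vertical node, with $x$ on the upper branch. By (ii) and (iii), $\omega$ and $x^\kappa dx/x$ have the same divisor near the node on the normal total space. So there is a unit $\varphi$ with
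\[
\omega=\varphi\,x^{\kappa}\frac{dx}{x}=-\varphi\,q_e^{\kappa}\,y^{-\kappa}\frac{dy}{y}.
\]
The leading coefficients $c^\pm$ of the differentials $\eta_{v^\pm}$ on the upper and the lower branch thus satisfy $c^-=-(q_e^\kappa/t^\ell)\,c^+$ along $D$. Taking logarithmic derivatives, we find
\[
\rho_{v^-}=\rho_{v^+}-\ell\lambda .
\]
At a horizontal node, the residue condition gives $\rho_{v^-}=\rho_{v^+}$.

The dual graph is connected, so in both cases $\rho_v$ depends only on the level of $v$. By (iv) this forces $w=0$. Then $\langle u,dq_e/q_e\rangle$ is a positive multiple of $\lambda$, and hence $\lambda=0$.
\end{proof}

Consequently there is an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow T_{\ol B}(-\log D)\longrightarrow f^*T_{\Mb}(-\log\Delta)\longrightarrow\cN\longrightarrow0
\end{equation}
in which $\cN$ is torsion free. Indeed, $\cN$ has projective dimension at most one and is locally free in codimension one.

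\subsection{Sections of the normal sheaf}

\begin{lemma}\label{le:embed}
The sheaf $\cN$ embeds into $E^\vee$.
\end{lemma}

\begin{proof}
For a local section $\alpha$ of $E$ consider $\nabla\alpha=\omega\,d(\alpha/\omega)$, where $d$ is the relative differential. This expression is unchanged if $\omega$ is multiplied by a function on the base. By (ii) it is therefore regular at the generic points of the divisors of $\cX$ lying over $D$. Since $\cX$ is normal, $\nabla$ extends to a morphism $E\to\pi_*K_\pi^2(Z)$ on $\ol B$.

By \eqref{eq:KS} and Lemma~\ref{le:conormal}, its dual factors through a generically injective map $\cN\to E^\vee$. This map is injective because $\cN$ is torsion free.
\end{proof}

\begin{lemma}\label{le:Edual}
We have $H^0(\ol B,E^\vee)=0$.
\end{lemma}

\begin{proof}
Let $s$ be a section, and let $\alpha$ be the smooth section of $E|_B$ dual to it for the Hodge metric. The Hodge metric on $E$ is bounded below in local frames on $\ol B$, so $\|s\|$ is bounded. Griffiths' curvature formula gives
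\[
\partial_v\ol\partial_v\|s\|^2=\|D_vs\|^2+\|\theta_v(\alpha)\|^2
\]
for $v\in T_B$, where $D_v$ is the Chern connection. Thus $\|s\|^2$ is bounded and plurisubharmonic. It extends to the compact space $\ol B$ and is constant. Hence $\theta(\alpha)=0$, and $s=0$ by Lemma~\ref{le:higgs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
By Theorem~\ref{thm:van} the middle term of \eqref{eq:normal} has no cohomology in degrees $0$ and $1$. So $H^0(T_{\ol B}(-\log D))=0$ and $H^1(T_{\ol B}(-\log D))\cong H^0(\cN)$. The last group vanishes by Lemmas~\ref{le:embed} and~\ref{le:Edual}.
\end{proof}

\section{The rigidity of orbit closures}\label{sec:orb}

Let $M$ and $V$ be as in Theorem~\ref{thm:orbit}, and put $Y=\bP M$. We use the following properties of $M$ (\cite{EMM}, \cite{Fil}). It is algebraic. Its normalization is smooth, and it is locally identified by periods with a local subsystem $\bT$ of $H_{\rm rel}=H^1(X,Z;\bC)$. Its area one locus carries an ergodic $\mathrm{SL}_2(\bR)$-invariant probability measure of full support.

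The action and the measure lift to the circle bundle $V^1\to V$ of area one differentials. Let $\sys$ be the length of the shortest saddle connection. By the Siegel--Veech formula the set $\{\sys<\varepsilon\}$ has measure $O(\varepsilon^2)$, see \cite{EM}. Hence $\log^+(1/\sys)$ is integrable on $V^1$.

\subsection{Extending the tautological bundle}

Fix a deformation of $V$. By Propositions~\ref{prop:stab} and~\ref{prop:diff} we have a map $F$ with $F(\cV)\subset\cP^1(\mu)$. It defines a line subbundle $L\subset E$ over $\cV$, spanned by $\omega$.

\begin{lemma}\label{le:L}
After changing the compactification $\ol\cV$, we may assume that $L$ extends to a line subbundle of $E$ on $\ol\cV$.
\end{lemma}

\begin{proof}
The saturated extension of $L$ is reflexive of rank one, hence invertible. Let $\omega$ generate it near $b\in\cD$. The divisor of $\omega$ on $\cX$ is $\sum m_iZ_i$ plus components lying over $\cD$. So near any smooth unmarked point of the fiber $X_b$ we have $\omega=(\text{unit})\cdot(\text{monomial})\,dx$, with a monomial in local equations of $\cD$.

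Evaluation along sections through sufficiently many such points embeds $E$ as a subbundle of a trivial bundle. The vanishing ideal of $L\to E$ is therefore locally generated by monomials. A smooth projective subdivision of the cone complex of $\cD$ makes this ideal principal (\cite{KKMS}). The corresponding toroidal modification is again a deformation of $V$, with the same $\cV$.
\end{proof}

\subsection{Sections on the central fiber}

Let $H=H^1(X;\bC)$. The local monodromies around $\cD$ are multitwists, so they are unipotent on $H_{\rm rel}$. We denote Deligne extensions by a bar. There is an exact sequence
\begin{equation}\label{eq:hodge}
0\longrightarrow E\longrightarrow\ol H\longrightarrow E^\vee\longrightarrow0 .
\end{equation}
The next proof rests on the curvature inequality behind Forni's spectral gap theorem \cite{For}.

\begin{prop}\label{prop:sections}
On $\ol V_0$ we have $H^0(L^{-1})=0$, and $H^0(L^{-1}\otimes\ol H)$ is spanned by the inclusion of $L$.
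\end{prop}

\begin{proof}
By \eqref{eq:hodge} it suffices to exclude a section $s$ that is of one of two kinds: a non-zero section of $L^{-1}$ or of $L^{-1}\otimes E^\vee$, or a section of $L^{-1}\otimes E$ that is not a multiple of the inclusion. Suppose that such an $s$ exists, and put $u=\log\|s\|^2$ for the Hodge metrics.

We first bound $u$ from above. Near a boundary point the norm of a generator of $L$ is bounded below, by Lemma~\ref{le:L}. Local frames of $E^\vee$ have bounded norm. Local frames of $E$ have squared norm $O(1+\sum_e|\log|q_e||)$, where the $q_e$ are the smoothing parameters.

Each node gives an annulus of modulus $\frac1{2\pi}|\log|q_e||-O(1)$ whose core is essential and non-peripheral in $X\smallsetminus Z$. On a surface of area one, every curve in this homotopy class has flat length at least a constant times $\sys$. By the length--area inequality the modulus is $O(\sys^{-2})$. Altogether
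\[
u\le C+2\log^+(1/\sys).
\]
In particular $u_R=\max(u,-R)$ is integrable on $V^1$ for every $R$.

Next we restrict to a Teichm\"uller disc, on which $L$ has a positive curvature form $\Omega$. The bundle $E^\vee$ is seminegative. So $i\partial\ol\partial u\ge\Omega$ for sections of the first kind. For sections of the second kind write $s=\omega^{-1}\otimes\beta$. By \cite{For} and \cite[Section~2]{FMZ},
\[
i\partial\ol\partial u\ \ge\ \Bigl(1-\frac{\|\mathsf B(\beta,\cdot)\|^2}{\|\beta\|^2}\Bigr)\Omega,
\qquad\text{where}\quad \mathsf B(\beta,\gamma)=\frac i2\int_X\beta\gamma\,\frac{\ol\omega}{\omega}.
\]
The Cauchy--Schwarz inequality gives $|\mathsf B(\beta,\gamma)|\le\|\beta\|\|\gamma\|$. Equality for non-zero forms requires $\beta/\omega$ to be proportional to the complex conjugate of $\gamma/\omega$, and hence to be constant. In all cases, then, $u$ is subharmonic along Teichm\"uller discs, and strictly so on a non-empty open subset of $V$.

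Let $\mathsf A$ be the operator that averages over the circle of radius one in the Teichm\"uller disc. Then $\mathsf Au_R\ge u_R$. For large $R$ the inequality is strict on a non-empty open set. But the measure is invariant, so $\mathsf Au_R$ and $u_R$ have the same finite integral. This is a contradiction.
\end{proof}

\subsection{Recovering the linear equations}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Since $\cV$ retracts onto $V_0$, the local system $\bT$ extends to a local subsystem of $H_{\rm rel}$ on $\cV$. Put $W=H_{\rm rel}/\bT$. Relative periods of local sections of $E$ grow at most logarithmically along $\cD$. So the period map extends to a morphism $E\to\ol H_{\rm rel}$, and the class of $\omega$ modulo $\bT$ is a section
\[
\sigma\in H^0(\ol\cV,L^{-1}\otimes\ol W).
\]

We claim that $H^0(\ol V_0,L^{-1}\otimes\ol W)=0$. Let $p\colon H_{\rm rel}\to H$ be the projection. Its kernel is a trivial local system, since the zeros are labeled. Hence $W$ is an extension of $H/p(\bT)$ by a trivial local system. By Deligne's semisimplicity theorem \cite{Del}, $H/p(\bT)$ is isomorphic to a flat complement $H'$ of $p(\bT)$ in $H$. On $V_0$ the line $L$ lies in $p(\bT)$, and hence not in $H'$. So Proposition~\ref{prop:sections} gives
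\[
H^0(\ol V_0,L^{-1}\otimes\ol{H'})=0\qquad\text{and}\qquad H^0(\ol V_0,L^{-1})=0 .
\]
The Deligne extension is an exact functor, and the claim follows.

By semicontinuity $H^0(\ol V_t,L^{-1}\otimes\ol W)=0$ for all small $t$. After shrinking $T$ we thus have $\sigma=0$, which means that the periods of $\omega$ lie in $\bT$ on all of $\cV$. Therefore $F$ maps a neighborhood in $\cV$ of a point of $V_0$ into $\bP M$. As $\cV$ is connected and $\bP M$ is a closed subvariety, $F(\cV)\subset\bP M$. Proposition~\ref{prop:crit} completes the proof.
\end{proof}

\section{Examples: Scope and sharpness}\label{sec:ex}

\subsection{Hurwitz spaces}
In genus zero every stratum is $\mathcal M_{0,n}$ and the level condition is empty. Hurwitz spaces of covers of $\bP^1$ with $n$ ordered branch points, taken modulo $\mathrm{PGL}_2$, are finite \'etale covers of $\mathcal M_{0,n}$. By Theorem~\ref{thm:strata} their components are rigid for $n\ge5$.

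\subsection{Orbit closures without zero exponents}
A vector fixed by $\pi_1(V)$ has constant Hodge norm, so it gives a zero Lyapunov exponent. Theorem~\ref{thm:orbit} thus applies to every level cover of an orbit closure of dimension at least three without zero exponents. Examples are the eigenform loci in the stratum of type $(1,1)$, whose non-negative exponents are $1$ and $1/2$ (\cite{Bai}).

\subsection{Dimension one}
A one-dimensional stratum or a Teichm\"uller curve has level covers with at least four punctures. These have moduli as abstract curves, so the bound on the dimension in Theorems~\ref{thm:strata} and~\ref{thm:orbit} cannot be lowered.

\subsection{A linear submanifold that is not rigid}
Fix an elliptic curve $C$, and consider covers of $C$ of a given degree that are simply branched over $b\ge3$ ordered points, up to translation. With the pullback of a one-form on $C$ they form a linear submanifold of a stratum. Its projectivization is a finite \'etale cover of $\mathrm{Conf}_b(C)/C$ and has dimension $b-1\ge2$.

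Varying $C$ deforms this space and its level covers. The deformation is non-trivial, because a given variety dominates only countably many elliptic curves. So Theorem~\ref{thm:orbit} does not extend to all linear submanifolds. This example is not $\mathrm{GL}_2^+(\bR)$-invariant, and it has the fixed part $H^1(C)$.

\end{document}
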